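\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{{\underline s}}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\Fn}[1]{F^{\circ #1}}
\newcommand{\En}[1]{E_\kappa^{\circ #1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Var}{Var}

\title{Accumulation, Landing and Regularity\\ of Exponential Parameter Rays}
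\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate every point of every parameter ray of the family $e^z+\kappa$ up to an absolute constant, and show that at its lower end no parameter ray accumulates at $\infty$ or on a parameter ray. Every ray whose address is not $O(2^n)$ lands, and triviality of fibers implies that all rays land. We also find the exact regularity of parameter rays: they are quasianalytic and, except for the straight ones, nowhere analytic.
\end{abstract}

\tableofcontents

\section{Introduction}

The parameters for which the singular value of an exponential map escapes play the role of the exterior of the Mandelbrot set. F\"orster and Schleicher \cite{FS} proved that every exponentially bounded address $\s$ and every potential $t>t_\s$ determine exactly one such parameter $G_\s(t)$, and that the \emph{parameter ray} $G_\s$ is a continuous curve with known asymptotics as $t\to\infty$. Their theorem says nothing about the end $t\searrow t_\s$, and they suggest without proof that the rays are $C^\infty$. This article deals with both points.

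Rays at fast addresses land \cite{FRS}. Among slow addresses, landing is known for periodic and preperiodic ones \cite{S,LSV}, and for bounded ones in which the first entry never recurs \cite{DGH}. There are also rigidity theorems for non-recurrent parameters \cite{B1,B2}. For a general address, the Squeezing Lemma of Rempe and Schleicher \cite{RS1} excludes landing at $\infty$. In \cite[Section 2]{RS2} they point out that a parameter ray might still accumulate on a parameter ray. For this reason their conjecture that all fibers are trivial was not known to imply that all rays land.

With $F(t)=e^t-1$, we prove that
\[
G_\s(t)=\max\Bigl\{t,\ \sup_{n\ge1}\Fn{(-n)}\bigl(2\pi|s_{n+1}-s_1|\bigr)\Bigr\}+2\pi is_1+O(1)
\]
for \emph{all} $\s$ and \emph{all} $t>t_\s$, with an absolute constant, and that no parameter ray accumulates on a parameter ray (Theorem~\ref{thm:main}). Thus triviality of fibers does imply landing of all rays. Unconditionally, $G_\s$ lands whenever $|s_n|/2^n$ is unbounded (Theorem~\ref{thm:land}); this covers uncountably many unbounded slow addresses. The same estimates show that non-hyperbolic stable components are bounded (Corollary~\ref{cor:queer}), a problem raised in the introduction of \cite{RS1}. Landing of all parameter rays is not proved here, and remains open.

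Parameter rays are known to be $C^1$; see \cite{F} and the journal version of \cite{FS}. In the dynamical plane, rays are $C^\infty$ \cite{V}, and Cui, Huang and Wang \cite{CHW} recently showed that the non-trivial rays of $\lambda e^z$, $0<\lambda<1/e$, are not analytic. We prove that parameter rays are $C^\infty$ and that, for non-constant $\s$ and every $t>t_\s$,
\[
\limsup_{k\to\infty}\frac1{\Lambda(k)}\left(\frac{|G_\s^{(k)}(t)|}{k!}\right)^{1/k}=\frac{2}{\pi\Lambda(F(t))}\;,
\]
where $\Lambda(k)$ is an explicit function that grows like $\log k\cdot\log\log k\cdots$. No other parametrization is more regular (Theorem~\ref{thm:reg}).

Several ideas come from earlier work. Hyperbolic components and their bifurcations are used as barriers in \cite{S,RS1}. Our barriers are built by a direct estimate on a return map and need no combinatorics. Lemma~\ref{lem:real} is a version of the dichotomy between attraction and fast escape from \cite[Section 4]{RS1}. Lemma~\ref{lem:var} is the variation estimate of \cite[Section 4.3]{FS}, where key ideas are credited to N.~Beisert. The lower bound in Theorem~\ref{thm:reg} shares with \cite{CHW} the comparison of a curve with its reflection by means of a two-constants inequality.

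\section{Dynamic Rays and Parameter Rays}

\subsection{Notation and Definitions}

We use the maps $E_\kappa(z)=e^z+\kappa$. The translation $z\mapsto z+\kappa$ conjugates the map $\exp(z+\kappa)$ of \cite{FS} to $E_\kappa$, so the parameter rays are the same. We write $B_r(z)$ for an open disk, and for the singular orbit we put
\[
z_n=z_n(\kappa):=\En n(\kappa),\qquad M_n:=\max_{0\le k\le n}|\Im z_k|,\qquad X_n:=\max\{0,\Re z_0,\dots,\Re z_n\},
\]
with $X_{-1}:=0$. The function $F(t)=e^t-1$ satisfies $F(x+y)\ge F(x)+F(y)$ and $F(cx)\ge cF(x)$ for $x,y\ge0$ and $c\ge1$. By induction,
\begin{equation}\label{eq:crude}
|z_n|\le \Fn n(|\kappa|+2)-1 .
\end{equation}

For an integer sequence $\s=s_1s_2\dots$ let
\[
t_\s:=\inf\{x>0: s_{n+1}=o(\Fn n(x))\},\qquad t_\s^*:=\sup_{n\ge0}\Fn{(-n)}(|s_{n+1}|),
\]
and let $\Sz$ be the set of \emph{addresses} with $t_\s<\infty$. The shift is denoted by $\sigma$. An address is \emph{fast} if $t^*_{\sigma^n\s}\to\infty$, and \emph{slow} otherwise. Addresses with $t_\s>0$ are fast.

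\subsection{Known Results}

Statement numbers in \cite{FS} refer to the arXiv version.

\begin{theorem}[Dynamic Rays; {\cite{SZ}, \cite[Theorem 2.6, Proposition 4.6]{FS}}]\label{thm:dyn}
For $\s\in\Sz$ there are curves $g_\s^\kappa(t)$ with $E_\kappa(g^\kappa_\s(t))=g^\kappa_{\sigma\s}(F(t))$. If $|\kappa|\le K$ and $t\ge t_\s^*+2\log(K+3)$, then $g_\s^\kappa(t)$ is defined and
\begin{equation}\label{eq:dyn}
|g_\s^\kappa(t)-t-2\pi is_1|\le 2e^{-t}(K+2\pi|s_2|+12)<5 .
\end{equation}
By pulling back, $g_\s^\kappa(t)$ is defined for every $t>t_\s$ unless $g^\kappa_{\sigma^n\s}(t')=\kappa$ for some $n\ge1$ and $t'\ge\Fn n(t)$. Where defined, it is continuous in $(\kappa,t)$, holomorphic in $\kappa$, and differentiable in $t$ with non-zero derivative.
\end{theorem}

For any $K$ and $t>t_\s$, the estimate \eqref{eq:dyn} applies to $(\sigma^n\s,\Fn n(t))$ for all large $n$.

\begin{theorem}[Parameter Rays; {\cite[Theorem 3.7]{FS}}]\label{thm:FS}
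For $\s\in\Sz$ and $t>t_\s$, the function $\kappa\mapsto g^\kappa_\s(t)-\kappa$ has exactly one zero $G_\s(t)$, and this zero is simple. The curves $G_\s$ are continuous, injective and pairwise disjoint, and $G_\s(t)=t+2\pi is_1+o(1)$ as $t\to\infty$.
\end{theorem}

Since $E_\kappa$ has no critical points, $z_n(\kappa)-g^\kappa_{\sigma^n\s}(\Fn n(t))$ also has a simple zero at $G_\s(t)$. By \eqref{eq:dyn},
\begin{equation}\label{eq:asy}
z_n(G_\s(t))=\Fn n(t)+2\pi is_{n+1}+o(1),
\end{equation}
both as $n\to\infty$ for fixed $t$ and as $t\to\infty$ for fixed $n$. Adding $j$ to all entries of $\s$ translates $G_\s$ by $2\pi ij$, and $G_{-\s}=\overline{G_\s}$. As the rays are disjoint, $\Im G_\s(t)\in2\pi\Z$ holds if and only if $\s$ is constant.

Let $I_R$ be the union of all parameter rays, and let $L_\s$ be the set of accumulation points of $G_\s(t)$ on the sphere as $t\searrow t_\s$. The ray \emph{lands} if $L_\s$ is a single point of $\C$.

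\begin{theorem}[Endpoints; {\cite[Theorem 3.1, Corollary 3.2, Proposition 5.1]{FRS}}]\label{thm:FRS}
Rays at fast addresses land, and their landing points are the escaping parameters outside $I_R$. If $L_\s$ and $L_{\s'}$ meet in $\C$, then $|s_k-s'_k|\le1$ for all $k$.
\end{theorem}

Finally, we need the classical description of the maps $R_\lambda(\zeta):=\lambda e^\zeta$ with $\lambda\le0$; see \cite{BR}. The orbit of $0$ stays in $[\lambda,0]$ and converges to a cycle. This cycle is attracting if $\lambda\ne-e$, and it is the parabolic fixed point $-1$ if $\lambda=-e$.

\section{Parameter Rays at Small Potentials}

\subsection{Bounds on the Singular Orbit}

\begin{definition}[Trapped Parameters]
A parameter $\kappa$ is \emph{trapped at level} $n\ge0$ if some neighborhood of the singular value has a bounded forward orbit under $E_\kappa$, and $|\Im z_j|\le M_n+2^n\pi$ for all $j\ge0$.
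\end{definition}

Escaping parameters are not trapped at any level. If $\Im\kappa\in\pi+2\pi\Z$, then $E_\kappa$ preserves the horizontal line through $\kappa$ and is conjugate to $R_\lambda$ with $\lambda=e^\kappa<0$. So these parameters are trapped at level $0$.

Everything in this section rests on the next proposition, which is proved in Section~\ref{sec:bound}. Unlike the corresponding bound in \cite[Lemma 4.15]{FS}, it does not involve the potential.

\begin{proposition}[A Bound on Imaginary Parts]\label{prop:key}
There is an absolute constant $C_0\ge5$ with the following property. If $\kappa$ and $\kappa'$ are joined by a path on which no parameter is trapped at a level $\le n$, then
\[
|M_n(\kappa)-M_n(\kappa')|\le C_02^n .
\]
\end{proposition}

\begin{lemma}[Bounds on Real Parts]\label{lem:real}\leavevmode
\begin{enumerate}
\item If $\kappa$ is not trapped at level $m$, then $\Re z_m\ge-m(X_{m-1}+1)-1$.
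\item Suppose that $|\Im\kappa|\le\pi$, that $\kappa$ is not trapped at any level, and that $b_n\ge\max\{M_n,5\cdot2^n\}$ for all $n$. Put
\begin{equation}\label{eq:y}
y_m:=\sup_{j\ge1}\Fn{(-j)}(6b_{m+j}).
\end{equation}
If $X_m-1>y_m$, then $\Re z_{m+j}\ge\Fn j(X_m-1)$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r:=e^{-m(X_{m-1}+1)}$. We have $|E_\kappa'|\le e^{X_{m-1}+1}$ on $B_1(z_k)$ for $k<m$, so $\En k(B_r(\kappa))\subset B_1(z_k)$ for $k\le m$. If the first claim fails, then $\En{(m+1)}$ maps $B_r(\kappa)$ into itself, and $\kappa$ is trapped at level $m$.

For the second claim, consider any $l$ with $X_l>0$, and write $X_l=\Re z_k$ with $k\le l$. The first claim gives $|\kappa|\le X_l+1+\pi$ and $|\Re z_{k+1}|\le X_{l+1}+(l+1)(X_l+1)+1$. Hence
\[
e^{X_l}=|z_{k+1}-\kappa|\le X_{l+1}+b_{l+1}+(l+2)(X_l+1)+5 .
\]
For $x\ge0$ we have $(l+2)(x+1)+5\le\frac14(x+1)^2+(l+2)^2+5\le\frac12e^x+b_{l+1}$. Therefore $e^{X_l}\le2X_{l+1}+4b_{l+1}\le e\max\{X_{l+1},6b_{l+1}\}$, and so
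\[
F(X_l-1)\le\max\{X_{l+1}-1,\ 6b_{l+1}\}.
\]
If $X_m-1>y_m$, induction shows that $X_{l+1}-1\ge F(X_l-1)$ for all $l\ge m$. In particular $X_{l+1}>X_l$, so $\Re z_{l+1}=X_{l+1}$.
\end{proof}

For an address with $s_1=0$ we set
\[
a_n:=2\pi\max_{k\le n}|s_{k+1}|,\qquad b_n:=a_n+C_02^n,
\]
and define $y_m$ by \eqref{eq:y}. Note that $t_\s$ is the infimum of all $u>0$ with $b_n=o(\Fn n(u))$.

\begin{corollary}[The Singular Orbit along a Parameter Ray]\label{cor:orbit}
Let $s_1=0$ and $\kappa=G_\s(t)$ with $t>t_\s$. Then $|\Im\kappa|<\pi$, $\Re\kappa\ge-1$, and for all $n\ge0$
\[
|M_n-a_n|\le C_02^n,\qquad X_n\le1+\max\{y_n,\Fn n(t)\}.
\]
\end{corollary}

\begin{proof}
The ray contains no trapped parameter, so it avoids the lines $\Im\kappa=\pm\pi$. By \eqref{eq:asy}, $M_n(G_\s(t'))\to a_n$ as $t'\to\infty$, and Proposition~\ref{prop:key} gives the bound on $M_n$. The bounds on real parts follow from Lemma~\ref{lem:real} and \eqref{eq:asy}.
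\end{proof}

\subsection{Location and Accumulation Sets}

We recall the definition of fibers from \cite{RS2}. A \emph{separation line} is a Jordan arc that tends to $\infty$ in both directions and consists of attracting parameters and finitely many parabolic ones. The \emph{fiber} of $c\in\C\setminus I_R$ consists of those $c'\in\C\setminus I_R$ that no separation line separates from $c$. It is \emph{trivial} if it equals $\{c\}$. For $\s\in\Sz$ put
\[
\vartheta_\s:=\sup_{n\ge1}\Fn{(-n)}\bigl(2\pi|s_{n+1}-s_1|\bigr).
\]

\begin{theorem}[Location and Accumulation of Parameter Rays]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $\s\in\Sz$.
\begin{enumerate}
\item For all $t>t_\s$ we have $\bigl|G_\s(t)-\max\{t,\vartheta_\s\}-2\pi is_1\bigr|\le C$.
\item The set $L_\s$ is a compact connected subset of $\C\setminus I_R$. In particular, $G_\s$ is a homeomorphism onto its image. If $\s$ is slow, then $L_\s$ contains no escaping parameter.
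\item If some point of $L_\s$ has a trivial fiber, then $G_\s$ lands.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $s_1=0$. Fix $c$ with $\Fn j(c)\ge6C_02^j$ for all $j\ge1$, and let $\kappa=G_\s(t)$. Since $a_j\le\Fn j(\vartheta_\s)$ and $F(x+2)\ge6F(x)$, we have $6b_j\le\Fn j(\vartheta_\s+2+c)$ for $j\ge1$. So $y_0\le\vartheta_\s+2+c$, and Corollary~\ref{cor:orbit} yields
\[
\Re\kappa\le\max\{t,\vartheta_\s\}+3+c .
\]
Conversely, \eqref{eq:crude} and \eqref{eq:asy} give $t\le|\kappa|+2$. Also $a_n\le M_n+C_02^n\le\Fn n(|\kappa|+2+c)$ for $n\ge1$, so $\vartheta_\s\le|\kappa|+2+c$. As $|\Im\kappa|<\pi$ and $|\kappa|\le\Re\kappa+2+\pi$, the first claim follows.

Hence $L_\s$ is a nested intersection of continua in $\C$. Suppose that it contains a point $\kappa=G_{\s'}(t')$ with $t'>t_{\s'}$. Then $|\Im\kappa|\le\pi$, so $s_1'=0$. Apply Corollary~\ref{cor:orbit} to both rays and use the continuity of $M_n$. This gives $a_n\le a'_n+2C_02^n$ for all $n$, where $a'_n$ belongs to $\s'$. Hence $t_\s\le t_{\s'}<t'$.

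Choose $u\in(t_\s,t')$. For large $n$ we have $y_n\le\Fn n(u)$, and so $\Re z_n\le1+\Fn n(u)$ on $G_\s((t_\s,u])$. By continuity this inequality holds at $\kappa$, which contradicts $\Re z_n(\kappa)=\Fn n(t')+o(1)$. Thus $L_\s\cap I_R=\emptyset$. If $L_\s$ contains an escaping parameter, then by Theorem~\ref{thm:FRS} the entries of $\s$ differ by at most $1$ from those of a fast address, so $\s$ is fast.

Finally, $G_\s$ meets no separation line, so no such line separates two points of $L_\s$. By the second claim, $L_\s$ lies in the fiber of each of its points.
\end{proof}

\begin{corollary}[Non-Hyperbolic Components Are Bounded]\label{cor:queer}
Every non-hyperbolic component $W$ of the complement of the bifurcation locus is bounded.
\end{corollary}

\begin{proof}
The set $W$ contains no attracting, indifferent or escaping parameter \cite[Section 2]{RS1}. So the Fatou set is empty for parameters in $W$ \cite{EL}, and none of them is trapped. After a translation, $W\subset\{|\Im\kappa|<\pi\}$. Fix $\kappa_0\in W$ and put $b_n:=M_n(\kappa_0)+C_02^n$. By Proposition~\ref{prop:key}, $M_n\le b_n$ on $W$, and by \eqref{eq:crude} the corresponding number $y_0$ is finite. Since no $\kappa\in W$ escapes, Lemma~\ref{lem:real} gives $-1\le\Re\kappa\le y_0+1$.
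\end{proof}

\subsection{Landing of Parameter Rays}

\begin{theorem}[A Landing Theorem]\label{thm:land}
If $\s\in\Sz$ and $\sup_n|s_n|/2^n=\infty$, then $G_\s$ lands.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:FRS} we may assume $t_\s=0$, and we normalize $s_1=0$. Let $N$ be a large number. We show that the diameter of $L_\s$ tends to $0$ as $N\to\infty$.

\emph{Step 1: a good time $n$.} Let $n_1$ be the first index with $a_{n_1}\ge N2^{n_1}$, and put $x_k:=\sqrt{a_k}/4$. Since $t_\s=0$, we have $\Fn{(-k)}(x_k)\to0$. Let $n\ge n_1$ maximize $\Fn{(-k)}(x_k)$ over $k\ge n_1$, and set $Y:=a_n$. Then $x_n\ge2^{n-k}x_k$ for $n_1\le k\le n$, and $x_{n+j}\le\Fn j(x_n)$ for $j\ge1$. The first inequality and the choice of $n_1$ give
\[
Y\ge N2^n,\qquad a_{n-1}\le Y/2 .
\]
For large $x$ we have $F(4x)\ge192F(x)^2$, and hence $\Fn j(4x)\ge192\Fn j(x)^2$. Also $\Fn j(\sqrt Y)\ge2^jY\ge N2^{n+j}$. So the second inequality gives
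\[
6b_{n+j}\le96\,\Fn j(x_n)^2+6C_02^{n+j}\le\Fn j(\sqrt Y),
\]
that is, $y_n\le\sqrt Y$. By Corollary~\ref{cor:orbit} and Lemma~\ref{lem:real}(1), all parameters in $L_\s$ satisfy
\[
M_{n-1}\le0.6\,Y,\qquad|M_n-Y|\le C_0Y/N,\qquad|\Re z_n|\le n(\sqrt Y+2)+1 .
\]
Here $n\le\log_2Y$. The set $L_\s$ is connected, so after replacing $\s$ by $-\s$ if necessary,
\begin{equation}\label{eq:small}
z_n(L_\s)\subset B_{\eps Y}(iY),\qquad\text{where }\eps\to0\text{ as }N\to\infty .
\end{equation}

\emph{Step 2: a bounded neighborhood.} Let $V$ be the component of $z_n^{-1}(B_{Y/10}(iY))$ that contains $L_\s$. A parameter in $V$ with $M_{n-1}\le0.7\,Y$ is not trapped at any level $<n$, because $\Im z_n>0.9\,Y>0.7\,Y+2^n\pi$. Suppose that a path in $V$ starts in $L_\s$ and reaches the value $M_{n-1}=0.7\,Y$ for the first time at its endpoint. Then Proposition~\ref{prop:key} gives $0.7\,Y\le0.6\,Y+C_02^n$, which is false. So $M_{n-1}<0.7\,Y$ on $V$, and no parameter in $V$ is trapped at a level $<n$. In particular, $V\subset\{|\Im\kappa|<\pi\}$.

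Let $\kappa\in V$ and $X:=X_{n-1}$. If $X=\Re z_k$ with $k<n$, then Lemma~\ref{lem:real}(1) and $|z_n|\le2Y$ give
\[
e^X=|z_{k+1}-\kappa|\le2Y+(n+1)(X+1)+5 .
\]
Hence $X\le2\log Y$ and $|\kappa|\le3\log Y$. So $V$ is bounded, and $z_n\colon V\to B_{Y/10}(iY)$ is a proper map of some degree $d$.

\emph{Step 3: the degree is one.} Write $Y=2\pi j$ with $j\in\Z$, and let $T:=Y/100$. For $\kappa\in\overline V$ and $\tau\ge T$, the point
\[
\alpha_\kappa(\tau):=g^\kappa_{000\dots}(\tau)+iY=g^\kappa_{j00\dots}(\tau)
\]
is defined and lies within distance $5$ of $\tau+iY$, by \eqref{eq:dyn}. By Rouch\'e's theorem, $z_n(\kappa)-\alpha_\kappa(T)$ has $d$ zeros in $V$, counted with multiplicity.

For $\kappa\in V$, the half plane $\{\Im w>0.8\,Y\}$ contains none of the singular values $z_0,\dots,z_{n-1}$ of $\En n$. So it carries an inverse branch $\Phi_\kappa$ of $\En n$ with $\Phi_\kappa(z_n)=\kappa$, which depends continuously on $\kappa$. For $k<n$, the curve $\En k\circ\Phi_\kappa\circ\alpha_\kappa$ is a logarithm of $\En{(k+1)}\circ\Phi_\kappa\circ\alpha_\kappa-\kappa$. Hence, as $\tau\to\infty$ and locally uniformly in $\kappa$, its real part tends to $\infty$ and its imaginary part to a limit $2\pi u_{k+1}$ with $u_{k+1}\in\Z$. These integers are locally constant, so they do not depend on $\kappa\in V$.

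With $\underline u:=u_1\dots u_nj00\dots$, it follows that $\Phi_\kappa(\alpha_\kappa(\tau))=g^\kappa_{\underline u}(\Fn{(-n)}(\tau))$. Every zero of $z_n(\kappa)-\alpha_\kappa(T)$ in $V$ therefore equals $G_{\underline u}(\Fn{(-n)}(T))$ and is simple, by Theorem~\ref{thm:FS}. Thus $d=1$.

The inverse of $z_n|_V$ maps $B_{Y/10}(iY)$ into a strip of height $2\pi$. By the Schwarz lemma its derivative is $O(1/Y)$ on $B_{Y/20}(iY)$. Now \eqref{eq:small} shows that $L_\s$ has diameter $O(\eps)$.
\end{proof}

\begin{remark}
An example of a slow address covered by the theorem is given by $s_n=3^n$ if $n$ is a square and $s_n=0$ otherwise. We do not claim that the rate $2^n$ is optimal.
\end{remark}

\section{Regularity of Parameter Rays}

\subsection{The Growth Function}

Define $\Lambda\colon(0,\infty)\to(0,\infty)$ by requiring that $\Lambda(1)=1$, that $\log\Lambda$ be affine on $[1,F(1)]$, and that
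\[
\Lambda(F(x))=(1+x)\Lambda(x).
\]
Up to bounded factors, $\Lambda(x)$ is the product of those iterated logarithms of $x$ that exceed $1$. The piecewise continuous function $\ell:=(\log\Lambda)'$ satisfies $(1+F(x))\ell(F(x))=\ell(x)+1/(1+x)$. This gives first $0<\ell<1$ on $[1,\infty)$, then $\ell(x)=O(1/x)$, and then $x\ell(x)\to0$. So $\Lambda$ increases to $\infty$ on $[1,\infty)$, and
\begin{equation}\label{eq:slow}
\Lambda(yx)\le y^{o(1)}\Lambda(x)\qquad\text{as }x\to\infty,\text{ uniformly for }y\ge1 .
\end{equation}
The integral of $1/((1+x)\Lambda(x))$ has the same value on all intervals $[a,F(a)]$. Hence $\sum1/(k\Lambda(k))=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H}, the functions whose $k$-th derivatives are locally bounded by $C^{k+1}k!\,\Lambda(k)^k$ form a \emph{quasianalytic} class: on an interval, such a function is determined by its Taylor series at any one point.

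For real $t>0$ we write $t_n:=\Fn n(t)$ and
\[
r_n=r_n(t):=\frac1{(\Fn{(n-1)})'(t)}=e^{-(t+t_1+\dots+t_{n-2})}=\frac{\Lambda(t_1)}{\Lambda(t_n)}\;.
\]
Let $t'=t+r_n\zeta$, where $\zeta\in\C$ is bounded and $t$ lies in a compact subset of $(0,\infty)$. For large $n$, induction on $j$ gives $|\Fn j(t')-t_j|\le2|\zeta|r_n(\Fn j)'(t)$ for $j<n$, because the sum of these bounds over $j\le n-2$ tends to $0$. Therefore, uniformly as $n\to\infty$,
\begin{equation}\label{eq:scale}
\begin{gathered}
\Fn j(t')=t_j+o(1)\quad(j\le n-2),\qquad r_n(\Fn{(n-1)})'(t')=1+o(1),\\
\Fn{(n-1)}(t')=t_{n-1}+\zeta+o(1),\qquad\Fn n(t')=t_n(e^\zeta+o(1)).
\end{gathered}
\end{equation}

\subsection{Holomorphic Approximations}

Fix $\s\in\Sz$, write $G:=G_\s$, and put $c_j(\kappa):=2\pi is_{j+2}-1-\kappa$. Then $\log(1+|c_j|)=o(t_j)$, locally uniformly in $\kappa\in\C$ and $t>t_\s$.

\begin{lemma}[Approximating a Parameter Ray]\label{lem:approx}
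Every $t_*>t_\s$ has a compact neighborhood $J$ on which $G$ is the limit of functions $G_n$, each holomorphic near $J$, with the following properties. Put $\Delta_n:=G_{n+1}-G_n$, and let $0<\rho<\pi/2$.
\begin{enumerate}
\item There is an $\eta=\eta(\rho)>0$ such that, for large $n$ and all $t\in J$, the functions $G_n$ and $G_{n+1}$ are holomorphic on $B_{\rho r_n}(t)$, and $|\Delta_n|\le e^{-\eta t_n}$ there.
\item $G$ is $C^\infty$ on $J$, and $G'\ne0$. For $t\in J$ and every $A>0$, we have $G_n'\to G'(t)$ uniformly on $B_{Ar_n}(t)$.
\item If $\s$ is not constant and $t\in J$, then, uniformly for $t'\in B_{\rho r_n}(t)$,
\[
\Delta_n(t')=(1+o(1))\,G'(t)\,c_n(G(t))\,\frac{e^{-\Fn n(t')}}{(\Fn n)'(t')}\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ large. For $j\ge N$ and $(\kappa,t)$ near $(G(t_*),t_*)$, \eqref{eq:dyn} gives $g^\kappa_{\sigma^j\s}(t_j)=t_j+2\pi is_{j+1}+\eps_j$ with $|\eps_j|\le1/2$. The functional equation of the rays becomes
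\begin{equation}\label{eq:rec}
\eps_j=\Log\Bigl(1+(c_j(\kappa)+\eps_{j+1})\,e^{-\Fn j(t)}\Bigr).
\end{equation}
The function $H(\kappa,t):=z_N(\kappa)-g^\kappa_{\sigma^N\s}(t_N)$ has a simple zero at $\kappa=G(t)$. Let $w:=\partial_\kappa H(G(t_*),t_*)\ne0$. Choose a small disk $U$ about $G(t_*)$, and then $J$, such that $G(J)\subset U$ and $|\partial_\kappa H-w|<|w|/4$ near $\overline U\times J$.

For complex $t'$, define $\eps_j^n(\kappa,t')$, $N\le j\le n$, by $\eps^n_n:=0$ and \eqref{eq:rec}. Put
\[
H_n(\kappa,t'):=z_N(\kappa)-\Fn N(t')-2\pi is_{N+1}-\eps^n_N(\kappa,t').
\]
Let $t\in J$ and $t'\in B_{\rho r_n}(t)$, with $n$ large. By \eqref{eq:scale}, $\Re\Fn j(t')\ge t_j-2$ for $j<n$, and $\Re\Fn n(t')\ge3\eta t_n$ for some $\eta=\eta(\rho)>0$. So for $N\le j\le n$ the map $\eps_{j+1}\mapsto\eps_j$ sends $\{|\eps|\le1/2\}$ into itself with Lipschitz constant at most $1/2$. Hence $H_n$ and $H_{n+1}$ are holomorphic, and
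\[
|H_{n+1}-H_n|\le|\eps_n^{n+1}|\le e^{-2\eta t_n}.
\]
The contraction also shows that $H_n(\kappa,t')$ and $H_{n+1}(\kappa,t')$ tend to $H(\kappa,t)$ uniformly. For large $n$ they thus satisfy $|\partial_\kappa H_n-w|,|\partial_\kappa H_{n+1}-w|<|w|/2$ on $U$, and have unique zeros $G_n(t')$ and $G_{n+1}(t')$ in $U$. These zeros are holomorphic in $t'$, tend to $G(t)$, and differ by at most $2e^{-2\eta t_n}/|w|$. This proves the first claim.

By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|\Delta_n^{(k)}(t)|\le k!\,(\rho r_n)^{-k}e^{-\eta t_n}.
\end{equation}
Since $\log(1/r_n)=o(t_n)$, the series $G=G_{n_0}+\sum_{n\ge n_0}\Delta_n$ converges in $C^\infty(J)$. Differentiating $H(G(t),t)=0$ gives $G'\ne0$, because $\partial_tH\ne0$ by Theorem~\ref{thm:dyn}. For large $n$, the disk $B_{Ar_n}(t)$ lies in $B_{r_j/2}(t)$ for all $n_0\le j<n$. On the latter disks the $\Delta_j'$ have summable bounds, so $G_n'\to G'(t)$ by dominated convergence.

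For the third claim let $\kappa:=G_{n+1}(t')$ and $\eps:=\eps_n^{n+1}(\kappa,t')$. The numbers $|c_n(G(t))|$ are bounded away from $0$, because $\Im G(t)\notin2\pi\Z$. So $\eps=(1+o(1))c_n(G(t))e^{-\Fn n(t')}$. By \eqref{eq:scale} there is a point
\[
t''=t'+(1+o(1))\,\eps/(\Fn n)'(t')\qquad\text{with}\quad\Fn n(t'')=\Fn n(t')+\eps .
\]
The sequences $\Fn j(t'')+2\pi is_{j+1}+\eps^n_j(\kappa,t'')$ and $\Fn j(t')+2\pi is_{j+1}+\eps_j^{n+1}(\kappa,t')$, $N\le j\le n$, are orbits of $E_\kappa$. They have the same last point and differ by less than $2\pi$ throughout, so they coincide. Hence $H_n(\kappa,t'')=0$, that is, $G_{n+1}(t')=G_n(t'')$. Now apply the second claim.
\end{proof}

\subsection{The Exact Regularity}

\begin{theorem}[Regularity of Parameter Rays]\label{thm:reg}
Every parameter ray $G_\s$ is $C^\infty$ with non-vanishing derivative.
\begin{enumerate}
\item Locally uniformly in $t>t_\s$,
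\[
\limsup_{k\to\infty}\frac1{\Lambda(k)}\left(\frac{|G_\s^{(k)}(t)|}{k!}\right)^{1/k}\le\frac2{\pi\Lambda(F(t))}\;.
\]
In particular, $G_\s$ is determined by its Taylor series at any one point.
\item Let $\s$ be non-constant and $t>t_\s$. For every real $C^\infty$ function $\varphi$ with $\varphi(0)=t$ and $\varphi'(0)=1$,
\[
\limsup_{k\to\infty}\frac1{\Lambda(k)}\left(\frac{|(G_\s\circ\varphi)^{(k)}(0)|}{k!}\right)^{1/k}\ge\frac2{\pi\Lambda(F(t))}\;.
\]
So equality holds in the first claim, and no subarc of $G_\s$ is a real-analytic curve.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\rho<\pi/2$. By \eqref{eq:slow}, for large $k$ we have $e^{-\eta x/(2k)}\Lambda(x)\le\Lambda(k)$ for all $x\ge1$. So \eqref{eq:cauchy} gives
\[
\frac{|\Delta_n^{(k)}(t)|}{k!}\le e^{-\eta t_n/2}\left(\frac{\Lambda(k)}{\rho\Lambda(t_1)}\right)^k .
\]
Sum over $n\ge n_0$, note that $G_{n_0}$ is holomorphic near $J$, and let $\rho\to\pi/2$. This proves the first claim.

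Suppose that the second claim fails. Then there are $A>\pi/2$ and $C>0$ such that the Taylor coefficients $\gamma_k$ of $G\circ\varphi$ at $0$ satisfy
\[
|\gamma_k|\le C\left(\frac{\Lambda(k)}{A\Lambda(t_1)}\right)^k\qquad(k\ge1).
\]
Fix $\pi/2<A_2<A_1<A$. For a small $\delta>0$ put $\rho:=\pi/2-\delta$ and $\rho':=\pi/2-2\delta$. Choose $B$ with $(\rho'/\rho)^B\le e^{-6}$, and let $K:=\lfloor Bt_n\rfloor$. All limits below refer to $n\to\infty$ with these constants fixed.

Consider the rescaled Taylor polynomial
\[
p(\zeta):=\frac1{r_nG'(t)}\sum_{k=1}^K\gamma_k(r_n\zeta)^k=\zeta+\dots
\]
For $2\le k\le K$ we have
\[
|\gamma_k|\,r_n^{k-1}A_1^k\le C\,\frac{\Lambda(k)}{\Lambda(t_1)}\left(\frac{A_1}A\right)^k\left(\frac{\Lambda(k)}{\Lambda(t_n)}\right)^{k-1},
\]
and $\Lambda(k)/\Lambda(t_n)\le1+o(1)$ by \eqref{eq:slow}. By dominated convergence, $p\to\mathrm{id}$ uniformly on $|\zeta|\le A_1$. So $p^{-1}$ is defined on a fixed neighborhood of $\{|\zeta|\le A_2\}$ and tends to the identity there.

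Let $T$ be the Taylor polynomial of degree $K$ of $G-G_{n+1}=\sum_{m>n}\Delta_m$ at $t$. We have $K\log(r_n/r_m)=o(t_m)$ uniformly for $m>n$. So \eqref{eq:cauchy}, with radius $r_m$, gives on $B_{2r_n}(t)$
\[
|T|\le\sum_{m>n}(K+1)(2r_n/r_m)^Ke^{-\eta(1)t_m}\le e^{-t_n^2}.
\]
With $t'=t+r_n\zeta$, define
\[
u(\zeta):=p^{-1}\!\left(\frac{G_n(t')-G(t)}{r_nG'(t)}\right),\qquad
v(\zeta):=p^{-1}\!\left(\frac{G_{n+1}(t')+T(t')-G(t)}{r_nG'(t)}\right).
\]
By Lemma~\ref{lem:approx}, $u$ is holomorphic for $|\zeta|\le A_2$, $v$ is holomorphic for $|\zeta|<\rho$, and both tend uniformly to the identity. Put $c_n:=c_n(G(t))$ and $e_n(\zeta):=e^{-\Fn n(t')}/(r_n(\Fn n)'(t'))$. By \eqref{eq:scale},
\[
\log|e_n(\zeta)|=-t_n(\Re e^\zeta+o(1))\ge-5t_n\qquad(|\zeta|<\rho).
\]
So $T$ is negligible, and Lemma~\ref{lem:approx}(3) gives $v-u=(1+o(1))c_ne_n$ for $|\zeta|<\rho$.

Write $f^*(\zeta):=\overline{f(\bar\zeta)}$, and note that $e_n^*=e_n$. The functions $G_{n+1}+T$ and $G$ have the same $K$-jet at $t$. Hence $v$ has the same $K$-jet at $0$ as $\varphi^{-1}(t+r_n\zeta)/r_n$, and this jet is real. By the Schwarz lemma, $|v-v^*|\le(\rho'/\rho)^{K+1}\le e^{-6t_n}$ for $|\zeta|\le\rho'$. On this disk we obtain
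\[
u-u^*=-\bigl(2i\Im c_n+o(|c_n|)\bigr)e_n+O(e^{-6t_n}).
\]
Now $\Re c_n$ is constant, $|\Im c_n|$ is bounded away from $0$, and $\log|c_n|=o(t_n)$. Therefore
\begin{equation}\label{eq:refl}
\log|u-u^*|=-t_n(\Re e^\zeta+o(1))\qquad(|\zeta|\le\rho').
\end{equation}

On $|\zeta|=1$ we have $\Re e^\zeta\ge e^{-1}\cos1>1/6$, and on $|\zeta|=A_2$ we have $|u-u^*|\le1$. Hadamard's three circles theorem gives $\log|u-u^*|\le-\theta t_n/6$ on $|\zeta|=\rho'$, where $\theta:=\log(2A_2/\pi)/\log A_2>0$ does not depend on $\delta$. At $\zeta=i\rho'$, \eqref{eq:refl} then yields $\sin2\delta\ge\theta/6$. This is false for small $\delta$.
\end{proof}

\begin{remark}
The proof also applies to dynamic rays. One fixes $\kappa$, takes a point $z$ as the unknown, and replaces $z_N(\kappa)$ by $\En N(z)$ in $H$ and $H_n$. For the second claim one uses only those $n$ with $2\pi s_{n+2}\ne\Im\kappa$. So Theorem~\ref{thm:reg} holds for every dynamic ray of every exponential map for which there are infinitely many such $n$. This contains the theorem of \cite{CHW}.
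\end{remark}

\section{The Proof of the Bound on Imaginary Parts}\label{sec:bound}

The idea is as follows. When $z_n$ lies well above $z_0,\dots,z_{n-1}$, the map $\En{(n+1)}$ near $\kappa$ resembles a map $R_\lambda$. If $\Im z_n$ increases a lot, then $z_{n+1}=\kappa+e^{z_n}$ winds around $\kappa$ many times. It must then cross the curve that corresponds to the negative real axis, and at that moment the parameter is trapped.

\subsection{Variation of the Argument}

We write $\Var$ for total variation.

\begin{lemma}[Lifts of Straight Lines]\label{lem:var}
Let $\gamma$ be a lift under $\En n$ of a straight segment or half line, and let $a\notin\gamma$. Then $\Var\arg(\gamma-a)\le2^n\pi$.
\end{lemma}

\begin{proof}
Let $\beta$ be a regular analytic curve that avoids $a$, and let $\theta\in[0,\pi)$. By Rolle's theorem, between any two times at which $\beta$ meets the line $a+e^{i\theta}\R$ there is one at which $\beta'$ is parallel to this line. Integrating over $\theta$ gives
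\[
\Var\arg(\beta-a)\le\pi+\Var\arg\beta' .
\]
A lift $\tilde\beta$ of $\beta$ under $E_\kappa$ has $\tilde\beta'=\beta'/(\beta-\kappa)$, so $\Var\arg\tilde\beta'\le2\Var\arg\beta'+\pi$. By induction $\Var\arg\gamma'\le(2^n-1)\pi$, and the claim follows.
\end{proof}

\subsection{Perturbations of Real Exponential Maps}

Attracting cycles persist under perturbation. The parabolic map $R_{-e}$ needs a separate argument.

\begin{lemma}[Perturbing the Period Doubling]\label{lem:par}
There is an $\eps_0>0$ such that every entire function $R$ with $|R-R_{-e}|<\eps_0$ on $B_4(0)$ has exactly one fixed point in $B_{1/2}(-1)$, and its multiplier $\mu$ has the following property. If $\mu e^{-\mu}$ is real, then the orbit of some neighborhood of $0$ stays within distance $1/2$ of $[-e,0]$.
\end{lemma}

\begin{proof}
In the coordinate $u=\zeta+1$, the map $R_{-e}$ is $u\mapsto1-e^u$, with second iterate $u-u^3/6+O(u^4)$. For small $\eps_0$, the fixed point of $R$ exists and is unique by Rouch\'e's theorem, and $\mu$ is close to $-1$. There $\mu\mapsto\mu e^{-\mu}$ is injective and commutes with conjugation, so the hypothesis says that $\mu$ is real.

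Since $\mu^2\ne\mu$, a quadratic change of coordinates at the fixed point, depending continuously on $R$, brings $R$ to the form
\[
v\mapsto\mu v(1-x(v)),\qquad x(v)=\beta v^2+O(v^3).
\]
Here $\beta\to1/12$ as $R\to R_{-e}$, and the error term is uniform. Fix a small $r$ such that $|x(v)/v^2-1/12|<1/100$ for $0<|v|<r$ and all $R$ close to $R_{-e}$. Let
\[
S:=\{0<|v|<r,\ |\arg v^2|<\pi/4\}.
\]
On $S$ we have $|\arg x(v)-\arg v^2|<\pi/8$ and $|1-x(v)|\le1-|v|^2/50$. As $\mu$ is real, $R$ changes $\arg v^2$ by the small amount $2\arg(1-x(v))$. This change is directed towards $0$ whenever $|\arg v^2|\ge\pi/8$. The modulus of the image is at most $|\mu|r(1-r^2/50)$, which is less than $r$ if $\eps_0$ is small enough. So $R(S)\subset S$.

The orbit of $0$ under $R_{-e}$ converges to $-1$ within $[-e,0]\setminus\{-1\}$, so it enters $S$ after finitely many steps. For small $\eps_0$, the $R$-orbit of a neighborhood of $0$ follows it closely up to that time and also enters $S$.
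\end{proof}

\subsection{The Barriers}

\begin{lemma}[Crossing a Barrier]\label{lem:barrier}
There is an absolute constant $h>1$ with the following property. Let $n\ge1$, and consider a path in
\[
\Omega_n:=\{\kappa:\Im z_n>M_{n-1}+h\}
\]
on which no parameter is trapped at level $n$. Then any two values of $\Im z_n$ on this path differ by at most $2^{n+2}\pi$.
\end{lemma}

\begin{proof}
\emph{Step 1: the return map.} For $\kappa\in\Omega_n$, the half plane $\{\Im z>\Im z_n-h\}$ contains no singular value of $\En n$. Let $\Phi$ be the inverse branch on it with $\Phi(z_n)=\kappa$, and put
\[
D:=(\En n)'(\kappa),\qquad\lambda:=De^{z_n},\qquad\psi(w):=D\,(\Phi(z_n+w)-\kappa).
\]
The map $\psi$ is univalent on $\{\Im w>-h\}$, with $\psi(0)=0$ and $\psi'(0)=1$. In the coordinate $\zeta=D(z-\kappa)$, the map $\En{(n+1)}$ becomes an entire function $R$ with
\[
R(\psi(w))=\lambda e^w .
\]
All these objects depend continuously on $\kappa$.

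We use Koebe's distortion theorem twice. First, applied on $\{\Im w>-1\}$, it gives an absolute constant $c\ge1$ such that
\[
|\psi(-\tau)|\le Q(\tau),\qquad|\psi'(-\tau)|\ge1/Q(\tau),\qquad Q(\tau):=c(1+\tau)^c\qquad(\tau\ge0).
\]
Fix $\tau_0\ge10$ with $32\,Q(\tau)^3e^{1-\tau}\le1$ for all $\tau\ge\tau_0$. Second, as $h\to\infty$ we have $\psi\to\mathrm{id}$ locally uniformly, and so $R-R_\lambda\to0$ locally uniformly for bounded $\lambda$. This convergence is uniform in $n$ and $\kappa$. Below, $o(1)$ refers to $h\to\infty$, and $h$ is chosen large after all other constants.

\emph{Step 2: a test point.} Fix $\delta\in(0,1/10)$ with $2\delta e^4<\eps_0/2$. If $|\lambda+e|\le2\delta$, then Lemma~\ref{lem:par} applies to $R$. Its multiplier satisfies $\mu e^{-\mu}=\lambda+o(1)$, since equality holds for $R_\lambda$. Let $\chi\colon\C\to[0,1]$ be continuous, equal to $1$ on $\overline{B_\delta(-e)}$ and to $0$ outside $B_{2\delta}(-e)$. Define
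\[
\tilde\lambda:=\lambda+\chi(\lambda)\bigl(\psi(\mu e^{-\mu})-\lambda\bigr).
\]
Then $\tilde\lambda$ is continuous in $\kappa$, $\tilde\lambda=\lambda+o(1)$, and $\Re(\tilde\lambda/\lambda)>0$.

\emph{Step 3: if $\tilde\lambda=\psi(-\tau)$ for some $\tau\ge0$, then $\kappa$ is trapped at level $n$.} Let $\Sigma$ be the closed $1$-neighborhood of $[-\tau,0]$. We first show that the $R$-orbit of some neighborhood of $0$ stays in $\psi(\Sigma)$.

Suppose $\tau>\tau_0$. Since $\psi$ is injective and $\psi(B_{10}(0))\supset B_5(0)$, we have $|\tilde\lambda|\ge5$, and so $\lambda=\tilde\lambda=\psi(-\tau)$. Put $Q:=Q(\tau)$ and $r:=1/(8Q^2)$. By Koebe's $1/4$-theorem,
\begin{gather*}
R(\psi(B_r(0)))\subset B_{2r|\lambda|}(\lambda)\subset B_{1/(4Q)}(\lambda)\subset\psi(B_1(-\tau)),\\
R(\psi(B_1(-\tau)))\subset B_{Qe^{1-\tau}}(0)\subset B_{r/4}(0)\subset\psi(B_r(0)).
\end{gather*}
So the orbit of $\psi(B_r(0))$ stays in $\psi(\Sigma)$.

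Suppose $\tau\le\tau_0$ and $|\lambda+e|>\delta$. Then $\lambda=-\tau+o(1)$, so $|\tau-e|\ge\delta/2$ and $R=R_{-\tau}+o(1)$ locally uniformly. These maps $R_{-\tau}$ form a compact family, and for each of them the orbit of $0$ converges within $[-\tau,0]$ to an attracting cycle. For large $h$, the $R$-orbit of a neighborhood of $0$ therefore stays within distance $1/2$ of $[-\tau,0]$, and hence in $\psi(\Sigma)$.

Suppose $\tau\le\tau_0$ and $|\lambda+e|\le\delta$. Then $\psi(\mu e^{-\mu})=\psi(-\tau)$, so $\mu e^{-\mu}=-\tau$ is real, and $|\tau-e|<1/4$. Lemma~\ref{lem:par} gives the same conclusion.

In all three cases, a neighborhood of $\kappa$ has its $E_\kappa$-orbit in the compact set
\[
\{\En k(\Phi(z_n+w)):w\in\Sigma,\ 0\le k\le n\}.
\]
For $k=n$, the imaginary part of such a point differs from $\Im z_n$ by at most $1$. For $k<n$, it differs from $\Im z_k$ by the change of $\arg(\En{(k+1)}\circ\Phi-\kappa)$ along the segment $[z_n,z_n+w]$. By Lemma~\ref{lem:var} this is at most $2^n\pi$. So $\kappa$ is trapped at level $n$.

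\emph{Step 4: an invariant of the path.} By Step 3, for $\kappa$ on the given path the point $\tilde z:=\kappa+\tilde\lambda/D$ does not lie on the curve $\gamma(\tau):=\Phi(z_n-\tau)$, $\tau\ge0$. We have $|\En n(\gamma(\tau))|\to\infty$, and $\Re z=\log|E_\kappa(z)-\kappa|$ for all $z$. Hence $\Re\gamma(\tau)\to+\infty$ as $\tau\to\infty$, locally uniformly in $\kappa$.

Take the continuous branch of $\arg(\gamma(\tau)-\tilde z)$ that lies in $(-\pi/2,\pi/2)$ for large $\tau$, and let $\omega(\kappa)$ be its value at $\tau=0$. Then $\omega$ is continuous along the path, and $|\omega|\le2^n\pi+\pi/2$ by Lemma~\ref{lem:var}. Since $\gamma(0)-\tilde z=-e^{z_n}\tilde\lambda/\lambda$, the continuous function
\[
\Im z_n+\Arg(\tilde\lambda/\lambda)-\omega
\]
takes its values in $\pi+2\pi\Z$. So it is constant along the path, and $\Im z_n$ varies by at most $2(2^n\pi+\pi)\le2^{n+2}\pi$.
\end{proof}

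\begin{proof}[Proof of Proposition~\ref{prop:key}]
We show by induction on $n$ that any two values of $M_n$ on the path differ by at most $d_n$, where
\[
d_0:=2\pi,\qquad d_n:=d_{n-1}+h+1+2^{n+2}\pi .
\]
This suffices, since $d_n=O(2^n)$. The case $n=0$ holds because the path avoids the lines $\Im\kappa\in\pi+2\pi\Z$.

Let $n\ge1$, and let $\kappa,\kappa'$ be two points of the path. Let $Y$ be $h+1$ plus the maximum of $M_{n-1}$ on the path. By the induction hypothesis, $Y\le M_n(\kappa)+d_{n-1}+h+1$. If $|\Im z_n(\kappa')|\le Y$, then $M_n(\kappa')\le Y$. Otherwise, follow the path from $\kappa'$ towards $\kappa$ until $|\Im z_n|=Y$ or $\kappa$ is reached. This part of the path, or its complex conjugate, lies in $\Omega_n$. So Lemma~\ref{lem:barrier} gives
\[
M_n(\kappa')=|\Im z_n(\kappa')|\le\max\{Y,M_n(\kappa)\}+2^{n+2}\pi .
\]
In both cases $M_n(\kappa')\le M_n(\kappa)+d_n$, and the roles of $\kappa$ and $\kappa'$ can be exchanged.
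\end{proof}

\begin{thebibliography}{DGH}

\bibitem[BR]{BR} I.~N. Baker and P.~J. Rippon, \emph{Iteration of exponential functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 49--77.

\bibitem[B1]{B1} A.~M. Benini, \emph{Triviality of fibers for Misiurewicz parameters in the exponential family}, Conform. Geom. Dyn. 15 (2011), 133--151.

\bibitem[B2]{B2} A.~M. Benini, \emph{Expansivity properties and rigidity for non-recurrent exponential maps}, arXiv:1210.1353.

\bibitem[CHW]{CHW} W. Cui, J. Huang and L. Wang, \emph{Non-analyticity of hairs of exponential maps}, arXiv:2609.32703.

\bibitem[DGH]{DGH} R.~L. Devaney, L.~R. Goldberg and J.~H. Hubbard, \emph{A dynamical approximation to the exponential map by polynomials}, preprint, MSRI Berkeley, 1986.

\bibitem[EL]{EL} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

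\bibitem[F]{F} M. F\"orster, \emph{Parameter rays for the exponential family}, Diplomarbeit, TU M\"unchen, 2003.

\bibitem[FRS]{FRS} M. F\"orster, L. Rempe and D. Schleicher, \emph{Classification of escaping exponential maps}, Proc. Amer. Math. Soc. 136 (2008), 651--663; arXiv:math/0311427.

\bibitem[FS]{FS} M. F\"orster and D. Schleicher, \emph{Parameter rays for the exponential family}, arXiv:math/0505097. Journal version: \emph{Parameter rays in the space of exponential maps}, Ergodic Theory Dynam. Systems 29 (2009), 515--544.

\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[LSV]{LSV} B. Laubner, D. Schleicher and V. Vicol, \emph{A combinatorial classification of postsingularly finite complex exponential maps}, arXiv:math/0602602.

\bibitem[RS1]{RS1} L. Rempe and D. Schleicher, \emph{Bifurcations in the space of exponential maps}, Invent. Math. 175 (2009), 103--135; arXiv:math/0311480.

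\bibitem[RS2]{RS2} L. Rempe and D. Schleicher, \emph{Bifurcation loci of exponential maps and quadratic polynomials: local connectivity, triviality of fibers, and density of hyperbolicity}, arXiv:0805.1658.

\bibitem[S]{S} D. Schleicher, \emph{On the dynamics of iterated exponential maps}, Habilitationsschrift, TU M\"unchen, 1999.

\bibitem[SZ]{SZ} D. Schleicher and J. Zimmer, \emph{Escaping points of exponential maps}, J. London Math. Soc. (2) 67 (2003), 380--400.

\bibitem[V]{V} M. Viana da Silva, \emph{The differentiability of the hairs of $\exp(Z)$}, Proc. Amer. Math. Soc. 103 (1988), 1179--1184.

\end{thebibliography}

\end{document}
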